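# A short proof that algebraic monoids with affine unit group are affine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rittatore proved that an algebraic monoid whose unit group is dense and affine is itself affine. We give a proof of about one page from textbook results, valid in every characteristic. It uses no normalization and no line bundles, and it needs neither Sumihiro's theorem nor Renner's theorem on quasi-affine monoids. The main step shows that a variety is affine if its automorphisms degenerate to a map into a closed affine subvariety.

## 1. Introduction

We work over an algebraically closed field $k$ of any characteristic. A *variety* is a reduced separated $k$-scheme of finite type, possibly reducible. Points are closed points, and closed subsets and subgroups carry their reduced structure unless stated otherwise.

An *algebraic monoid* is a variety $M$ with an associative morphism $M\times M\to M$ that has a neutral element. Its units form an algebraic group $G$, open in $M$ ([Ri98, Thm. 1], [Br14, Thm. 1]). In particular, $G$ is dense if $M$ is irreducible.

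**Theorem** (Rittatore [Ri07]). *Let $M$ be an algebraic monoid whose unit group $G$ is affine and dense in $M$. Then $M$ is affine. In particular, every irreducible algebraic monoid with affine unit group is affine.*

Density cannot be dropped. Give $\mathbb P^1$ a constant product and adjoin an isolated neutral element: the resulting monoid has trivial unit group and is not affine.

### Previous work

Renner [Re84, Thm. 4.4] proved that irreducible quasi-affine algebraic monoids are affine, and raised the question that the Theorem answers. Rittatore settled the reductive case in [Ri98] and the general case in [Ri07]. His general proof has five stages:

1. Reduce to the case where $M$ is irreducible and normal.
2. Embed $M$ in projective space by Sumihiro's theorem.
3. Lift the product to the punctured cone over $M$, using linearized line bundles and extension of morphisms in codimension two.
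4. Apply Renner's theorem to this quasi-affine monoid.
5. Take the quotient by $\mathbb G_m$.

The simplest proof I know in the literature is Brion's [Br14, §3.1, Thm. 2]. It streamlines the third stage, but it follows the same plan and still rests on the theorems of Sumihiro and Renner.

### What is new

The proof below uses none of these stages. It rests on two independent statements.

**Lemma.** *Let $M$ be as in the Theorem. Then there is $b\in M$ such that $bMb$ is contained in a closed affine subvariety of $M$.*

**Proposition.** *Let $T$ and $X$ be varieties, let $F\colon T\times X\to X$ be a morphism, and write $F_t=F(t,-)$. Assume that*

* *$F_t$ is an automorphism of $X$ for all $t$ in a dense subset of $T$;*
* *for some $o\in T$, the image of $F_o$ is contained in a closed affine subvariety $Y$ of $X$.*

*Then $X$ is affine.*

**Proof of the Theorem.** Apply the Proposition to
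$$X=M,\qquad T=M\times M,\qquad F_{(u,v)}(x)=uxv,\qquad o=(b,b),$$
with $b$ as in the Lemma. The map $F_{(u,v)}$ is an automorphism for $(u,v)$ in the dense subset $G\times G$ of $T$. ∎

To my knowledge, this proof and the Proposition in this generality are new. Some of the ideas have precedents.

* Using infinitesimal neighbourhoods together with Krull's intersection theorem is classical. It appears in the rigidity lemma [MFK, Prop. 6.1], and in the usual proof that stabilizers for a faithful group action are affine (cf. [BR07, Lemma 3.2]).
* For actions of the multiplicative monoid $\mathbb A^1$ and $o=0$, the Proposition follows from Drinfeld's theorem on attractors [Dr13, Thm. 1.4.2]. He too uses formal neighbourhoods in place of Sumihiro's theorem.
* The Lemma comes from the familiar identity $(G/H)^H=N_G(H)/H$.

## 2. Standard facts used

We use the Nullstellensatz, Krull's intersection theorem, and the formula $\mathcal O(S\times X)=\mathcal O(S)\otimes_k\mathcal O(X)$ for an affine $k$-scheme $S$ and a variety $X$. We also use the following four facts, none of which concerns monoids. For $f\in\mathcal O(X)$, we write $X_f$ for the open set where $f\neq0$.

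**(A)** An algebraic group acting on a nonempty variety has a closed orbit. The quotient of an affine algebraic group by a closed normal subgroup is affine. See [Bo, 1.8 and 6.8].

**(B)** (Chevalley.) If $Z\to W$ is a finite surjective morphism of separated noetherian schemes and $Z$ is affine, then $W$ is affine. In particular, $W$ is affine if $W_{\rm red}$ is. See [Ha, Ex. III.4.2] or [EGA, II, 6.7.1].

**(C)** (Zariski's Main Theorem.) A morphism of varieties with finite fibres is an open immersion followed by a finite morphism [EGA, IV, 8.12.6]. It is finite over a dense open subset of the target [St, Tag 02NW].

**(D)** If the functions $f\in\mathcal O(X)$ for which $X_f$ is affine generate the unit ideal of $\mathcal O(X)$, then $X$ is affine [Ha, Ex. II.2.17(b)].

## 3. Proof of the Lemma

Let $G$ act on $M$ by left multiplication, and choose a closed orbit $Gb$. Since $G$ is dense in $M$, we have $Mb\subseteq\overline{Gb}=Gb$. Put
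$$H=\{h\in G: hb=b\},\qquad Y=\{y\in Gb: hy=y\text{ for all }h\in H\}.$$
Then $Y$ is closed in $M$. It contains $bMb$, because each element $bxb$ lies in $Mb\subseteq Gb$ and is fixed by $H$.

It remains to show that $Y$ is affine. For $g\in G$, we have $gb\in Y$ if and only if $g^{-1}Hg\subseteq H$. Such an inclusion is an equality, since the two groups have the same dimension and the same number of components. Hence $Y=Nb$, where $N$ is the normalizer of $H$ in $G$.

The orbit map $N/H\to Y$ is therefore bijective and $N$-equivariant. By (C) it is finite over a nonempty open subset of $Y$. The $N$-translates of this subset cover $Y$, so the map is finite. Since $N/H$ is affine by (A), the variety $Y$ is affine by (B). ∎

## 4. Proof of the Proposition

Replacing $T$ by an affine open neighbourhood of $o$, we may assume that $T$ is affine. Let $\mathfrak m\subset\mathcal O(T)$ be the maximal ideal of $o$, and put $A=\mathcal O(X)$.

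**Step 1: $A$ separates the points of $X$.**

Let $\mathcal J$ be the ideal sheaf of $Y$. For $n\geq1$, let $T_n\subseteq T$ and $Y_n\subseteq X$ be the closed subschemes defined by $\mathfrak m^n$ and $\mathcal J^n$. Each $Y_n$ is affine by (B).

Since $F$ maps the reduced scheme $\{o\}\times X$ into $Y$, it pulls $\mathcal J$ back into $\mathfrak m\,\mathcal O_{T\times X}$. It therefore pulls $\mathcal J^n$ back into $\mathfrak m^n\mathcal O_{T\times X}$. So $F$ restricts to a morphism $T_n\times X\to Y_n$, which is given by a ring homomorphism
$$\mathcal O(Y_n)\longrightarrow\mathcal O(T_n)\otimes_k A .$$

Suppose that $x,y\in X$ satisfy $f(x)=f(y)$ for all $f\in A$. Composing the homomorphism above with evaluation at $x$ or at $y$ gives the same map $\mathcal O(Y_n)\to\mathcal O(T_n)$. As $Y_n$ is affine, the two morphisms
$$F(-,x),\ F(-,y)\colon T\to X$$
agree on $T_n$, for every $n$.

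Their equalizer is a closed subscheme of $T$, because $X$ is separated, and we have just shown that its ideal lies in $\bigcap_n\mathfrak m^n$. By Krull's theorem, the equalizer contains a neighbourhood of $o$. This neighbourhood contains a point $t$ for which $F_t$ is an automorphism. Then $F_t(x)=F_t(y)$ gives $x=y$.

**Step 2: the affine open sets of the form $X_f$ cover $X$.**

By Step 1, the closed sets $\{(x,y):f(x)=f(y)\}$, for $f\in A$, intersect in the diagonal of $X\times X$. By noetherianity, finitely many of them already do. So there is an injective morphism $X\to\mathbb A^r$. By (C), $X$ is an open subscheme of an affine scheme. The principal open subsets of that scheme which lie in $X$ give the required cover.

**Step 3: $X$ is affine.**

Let $I\subseteq A$ be the ideal generated by all $f$ such that $X_f$ is affine. By (D), it suffices to show that $1\in I$.

Every automorphism of $X$ preserves $I$. We claim that also
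$$F_o^*(I)\subseteq I. \tag{$*$}$$
Let $f\in I$, and write $F^*f=\sum_i u_i\otimes a_i$ in $\mathcal O(T)\otimes_k A$. Let $\lambda\colon A\to k$ be any linear form that vanishes on $I$. The function
$$t\longmapsto\lambda(F_t^*f)=\sum_i u_i(t)\,\lambda(a_i)$$
is regular on $T$ and vanishes whenever $F_t$ is an automorphism. By density it vanishes at $o$. As $\lambda$ was arbitrary, $F_o^*f\in I$. This proves $(*)$.

By Step 2, the elements of $I$ have no common zero. The Nullstellensatz on the affine variety $Y$ therefore gives
$$1=\sum_j h_j\cdot f_j|_Y\qquad\text{with } h_j\in\mathcal O(Y),\ f_j\in I.$$
Pulling this identity back along $F_o\colon X\to Y$ and using $(*)$, we obtain
$$1=\sum_j (h_j\circ F_o)\cdot F_o^*f_j\ \in\ I. \qquad ∎$$

This completes the proof of the Theorem.

## 5. Remarks

**Renner's theorem is now a consequence.** Let $M$ be a quasi-affine algebraic monoid with dense unit group $G$. A quasi-affine algebraic group is affine [FR, Thm. 7.5.3], so $G$ is affine. By the Theorem, $M$ is affine.

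**Monoids with zero.** An algebraic monoid with a zero element and a dense unit group is affine. In [BR07, Cor. 3.3] and [Br14, §3.1] this is deduced from the Theorem. It follows directly from the Proposition: take $T=X=M$, $F(t,x)=tx$, $o=0$ and $Y=\{0\}$.

**Density in the irreducible case.** Beyond the fact that $G$ is an algebraic group, which the statement of the Theorem presupposes, the only result on monoids that we quoted is that $G$ is dense when $M$ is irreducible. For completeness, here is a proof, a variant of the dimension count in [Br14, Thm. 1].

Suppose $xy=1$. Then $z\mapsto yz$ is injective, so $yM$ is dense in $M$. Left multiplication by $yx$ is the identity on $yM$, hence on $M$, and so $yx=1$. Thus the first projection maps $\{(x,y):xy=1\}$ bijectively onto $G$. This set is a nonempty fibre of $M\times M\to M$, so it has dimension at least $\dim M$. Hence $G$ is dense.
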